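\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{observation}{Observation}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\btw}{\mathrm{btw}}
\newcommand{\db}{\mathrm{db}}
\newcommand{\inctw}{\mathrm{inctw}}
\newcommand{\cl}[1]{\textnormal{\textbf{#1}}}

\title{The Limits of Backdoors and Treewidth in\\ Answer Set Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

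\begin{document}
\maketitle

\begin{abstract}
Small backdoors and small treewidth are the two main structural
reasons for the tractability of Answer Set Programming (ASP), and
neither subsumes the other. We determine how far the two can be
combined.

We show that reasoning about disjunctive programs, including counting
their answer sets, is fixed-parameter tractable when parameterized by
the \emph{treewidth} of a backdoor to Horn, stratified, or
even-cycle-free programs. The backdoor may be arbitrarily large and
need not be given. We then show that this parameter is optimal.
Consider any minor-closed class of incidence graphs in which the
backdoor atoms are marked. If the backdoors in the class have bounded
treewidth, then ASP is polynomial-time tractable, and otherwise it is
NP-hard. The key step is that ASP remains NP-hard on planar programs
that are Horn apart from atoms on the outer face.
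\end{abstract}

\section{Introduction}

In \emph{Answer Set Programming} (ASP) a problem is written as a
disjunctive logic program whose answer sets represent the
solutions~\cite{GL91}. Deciding whether an answer set exists is
$\Sigma^P_2$-complete~\cite{EG95}. One therefore looks for structural
properties of programs that allow efficient reasoning.

Fichte and Szeider~\cite{FS15} introduced \emph{backdoors} to ASP.
These are sets of atoms whose removal moves a program into a tractable
target class. They compared backdoor size with the other parameters in
the literature and found that the tractable ones form two families.
One is dominated by backdoor size, the other by the treewidth of the
incidence graph, and these two parameters are incomparable. This
raises two questions. Is there a tractable parameter above both
families? And where does the search for more general parameters end?

\subsection{Contribution}

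We answer both questions. We view a backdoor $S$ of a program $P$ as a
set of marked vertices in the incidence graph $I_P$. Instead of
counting $S$, we measure its treewidth $\tw(I_P,S)$: a tree
decomposition has to cover $S$, but it may leave out arbitrarily
complicated parts of the graph if each is attached to a single bag.
The \emph{backdoor treewidth} of $P$ is the least such width over all
backdoors.

Our first result is that the main problems of disjunctive ASP are
fixed-parameter tractable for backdoor treewidth
(Theorem~\ref{thm:fpt}). This holds for Horn, stratified, and
even-cycle-free target programs, with no backdoor or decomposition in
the input. It covers programs with exponentially many answer sets. In
particular, it covers deletion backdoors into programs with components
of bounded size, a target class proposed as future work
in~\cite{FS15}.

Our main result is a \emph{dichotomy} (Theorem~\ref{thm:dich}). On a
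minor-closed class of marked incidence graphs, ASP is polynomial-time
tractable if the marked sets have bounded treewidth, and NP-hard
otherwise. Unless $\mathrm{P}=\mathrm{NP}$, every minor-monotone
parameter of $(I_P,S)$ that yields tractability is therefore dominated
by $\tw(I_P,S)$. This remains true if the degree of the polynomial may
depend on the parameter.

The critical case is a planar program that is Horn except at its outer
face (Theorem~\ref{thm:planar}). Such a program makes no choices in
its interior, and Horn rules alone do not let two signals cross in the
plane. We obtain hardness from the \emph{minimality} of answer sets.
A smaller model needs to exhibit only one violated clause, so it needs
to transport only one number. We show that a number can be permuted
arbitrarily by reflecting it repeatedly at the outer face.

The algorithm adapts techniques known from other problems, which we
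credit below. To our knowledge the planar construction and the
dichotomy are new. Section~\ref{sec:summary} lists the cases that we
leave open.

\subsection{Background and Related Work}

\paragraph{Parameterizations of ASP}
Horn programs~\cite{DG84}, stratified programs~\cite{ABW88}, and
programs without bad even cycles~\cite{Zhao02,LZ04} are tractable.
Fichte and Szeider~\cite{FS15} extend tractability to programs with
small backdoors into these classes. Jakl, Pichler, and
Woltran~\cite{JPW09} give a dynamic program for bounded incidence
treewidth. Our evaluation algorithm uses their idea of storing a model
together with its potential counterexamples to minimality.

\paragraph{Backdoors and Width}
Backdoor treewidth is due to Ganian, Ramanujan, and Szeider, who
studied it for CSP and SAT~\cite{GRS17a,GRS17b}. Its graph analogue is
the $\mathcal H$-treewidth of Eiben et al.~\cite{EGHK21}. Our
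detection algorithm follows the approximation of
$\mathcal H$-treewidth by Jansen, de Kroon, and
W{\l}odarczyk~\cite{JKW23}. Other recent combinations of backdoors and
width concern SAT~\cite{DOS24,DGGSW26,BMSS26}.

\paragraph{Dichotomies and Rooted Minors}
Grohe~\cite{Gro07} used grid minors to show that treewidth, up to
homomorphic equivalence, is the limit of structural tractability for
CSP of bounded arity. We use a grid theorem for graphs with marked
vertices~\cite{HLMR24}, which builds on~\cite{MSW17}; see
also~\cite{PTW25}. Our reduction uses the saturation technique of
Eiter and Gottlob~\cite{EG95}.

\subsection{Paper Organization}

After the preliminaries we define backdoor treewidth
(Section~\ref{sec:btw}) and treat evaluation (Section~\ref{sec:eval})
and detection (Section~\ref{sec:det}). Section~\ref{sec:hard} contains
the hardness results. Section~\ref{sec:comp} compares parameters and
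proves the dichotomy.

\section{Preliminaries}

\subsection{Answer Set Programming}

A \emph{program} $P$ is a finite set of \emph{rules}
\[
  a_1\vee\dots\vee a_l \leftarrow b_1,\dots,b_m,\neg c_1,\dots,\neg c_n .
\]
For such a rule $r$ we write $H(r)$, $B^+(r)$, and $B^-(r)$ for the
sets of the atoms $a_i$, $b_i$, and $c_i$, respectively. The set of
atoms of $P$ is $\at(P)$. The rule is a \emph{constraint} if $l=0$,
\emph{normal} if $l\le 1$, and \emph{Horn} if $l\le1$ and $n=0$. A
rule with $B^+(r)\cap(H(r)\cup B^-(r))\neq\emptyset$ does not affect
the answer sets, and we assume that there is no such rule.

The \emph{reduct} $P^M$ arises by dropping the rules with
$B^-(r)\cap M\ne\emptyset$ and erasing the negative literals from the
other rules. A set $M$ is an \emph{answer set} if it is a minimal
model of $P^M$. We write $\AS(P)$ for the set of answer sets. Every
$a\in M\in\AS(P)$ is \emph{supported}: some rule $r$ whose body is
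true in $M$ has $H(r)\cap M=\{a\}$.

The program $P-S$ arises by erasing the atoms of $S$ from all rules.
We put $P|A=P-(\at(P)\setminus A)$. A \emph{subprogram} arises by
dropping rules and erasing literals from rules.

\subsection{ASP Problems}

\textsc{Checking} asks whether a given set is an answer set, and
\textsc{Consistency} whether there is one. \textsc{Brave Reasoning}
and \textsc{Skeptical Reasoning} ask whether a given atom lies in some
answer set or in all of them. \textsc{Counting} asks for $|\AS(P)|$,
and \textsc{Enum} for a list of $\AS(P)$. We call these six the
\emph{ASP problems}. For \textsc{Enum}, all time bounds refer to the
delay between outputs. An \emph{fpt-algorithm} runs in time
$f(k)\,\|P\|^{O(1)}$, where $k$ is the parameter and $f$ is
computable.

\subsection{Target Classes}

The \emph{dependency digraph} of a normal program has a positive edge
$(a,b)$ if $a\in H(r)$ and $b\in B^+(r)$ for some rule $r$, and a
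negative edge $(a,b)$ if $a\in H(r)$ and $b\in B^-(r)$ for some rule
$r$. Both edges may be present. A directed cycle is \emph{bad} if it
has a negative edge, and \emph{even} if it has an even number of
negative edges. As in~\cite{FS15}, the classes \cl{no-DC}, \cl{Strat},
\cl{no-DEC}, and \cl{no-DBEC} consist of the normal programs without
directed cycles, without bad ones, without even ones, and without bad
even ones, respectively. \cl{Horn} is the class of Horn programs.

\begin{definition}
A \emph{target class} is a nonempty class $\CC$ of normal programs
that is closed under subprograms and atom-disjoint unions, and for
whose members $\AS(P)$ can be computed in polynomial time. The class
$\CC^*$ consists of the programs that lie in $\CC$ once their
constraints are dropped. A set $S$ of atoms is a \emph{(deletion)
$\CC^*$-backdoor} of $P$ if $P-S\in\CC^*$.

We call $\CC$ \emph{detectable} if there are a computable function $g$
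and an fpt-algorithm that, given $P$ and $k$, finds a $\CC^*$-backdoor
of size at most $g(k)$ or correctly reports that there is none of size
at most $k$.
\end{definition}

All five classes above are target classes~\cite{FS15,LZ04}.

\begin{lemma}\label{lem:detectable}
\cl{Horn}, \cl{no-DC}, and \cl{Strat} are detectable with $g(k)=3k$.
The class \cl{no-DEC} is detectable.
\end{lemma}

\begin{proof}
Choose a maximal family of disjoint pairs of atoms that occur together
in a head. A backdoor meets every pair, so we reject if there are more
than $k$ pairs. Otherwise we delete their at most $2k$ atoms and
obtain a normal program. For the first three classes, finding a
backdoor of size at most $k$ is fixed-parameter tractable~\cite{FS15}.

For \cl{no-DEC}, delete the negative loops and subdivide every
positive edge. Even cycles now correspond to directed cycles of even
length. Gorsky et al.~\cite[Theorem~1.1]{GKKW24} give an fpt-algorithm
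that finds either $4k+1$ such cycles using every vertex at most four
times, or a set of computably bounded size that meets all such cycles.
In the first case we reject. In the second we replace each subdivision
vertex in the set by an adjacent atom.
\end{proof}

\subsection{Graphs}

The \emph{incidence graph} $I_P$ joins each rule of $P$ to the atoms
that occur in it. Its treewidth is $\inctw(P)$. For a vertex set $U$
we write $\at(U)$ for the atoms in $U$, and $\partial U$ for the
vertices outside $U$ that have a neighbor in $U$. A \emph{separation}
is a pair $(V_1,V_2)$ of sets that cover the vertices, with no edge
between $V_1\setminus V_2$ and $V_2\setminus V_1$. Its \emph{order} is
$|V_1\cap V_2|$.

A \emph{marked graph} is a pair $(G,S)$ with $S\subseteq V(G)$. A
marked graph $(G',S')$ is a \emph{minor} of $(G,S)$ if there are
disjoint connected sets $J_v\subseteq V(G)$, one for each
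$v\in V(G')$, such that $G$ has an edge between $J_u$ and $J_v$
whenever $uv\in E(G')$, and $J_v\cap S\neq\emptyset$ whenever
$v\in S'$.

\section{Backdoor Treewidth}\label{sec:btw}

\begin{definition}
A \emph{decomposition} of a marked graph $(G,S)$ consists of a set $X$
with $S\subseteq X\subseteq V(G)$ and a tree decomposition $(T,\chi)$
of $G[X]$ such that, for every component $K$ of $G-X$, some bag
contains $\partial K$. These components are the \emph{base
components}. The \emph{width} is that of $(T,\chi)$, and $\tw(G,S)$ is
the least width of a decomposition. (If $X$ is empty, we take one
empty bag and width $0$.)
\end{definition}

\begin{definition}
The \emph{backdoor treewidth} $\btw_\CC(P)$ is the minimum of
$\tw(I_P,S)$ over all $\CC^*$-backdoors $S$ of $P$.
\end{definition}

\begin{example}\label{ex:one}
Let $P^n$ consist of the rules $a_i\leftarrow\neg b_i$ and
$b_i\leftarrow\neg a_i$ for $1\le i\le n$, and $c_j\leftarrow c_i$ for
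$1\le i<j\le n$. It has $2^n$ answer sets. For each of the five target
classes, every backdoor has at least $n$ atoms, and
$\inctw(P^n)\geq n-1$. On the other hand, $S=\{a_1,\dots,a_n\}$ is a
backdoor for each of them. Taking $X=S$ with singleton bags gives
$\tw(I_{P^n},S)=0$.
\end{example}

Our algorithms only need each base component to be simple on its own.

\begin{definition}
A set $A$ of atoms is \emph{tame} if $P|A\in\CC^*$. A
\emph{$\CC$-decomposition} of $P$ is a decomposition of
$(I_P,\emptyset)$ in which $\at(K)$ is tame for every base component
$K$.
\end{definition}

\begin{observation}\label{obs:tame}
Subsets of tame sets are tame, and a tame set contains at most one
head atom of each rule. If $S$ is a $\CC^*$-backdoor, then every
decomposition of $(I_P,S)$ is a $\CC$-decomposition.
\end{observation}

\section{Backdoor Evaluation}\label{sec:eval}

In this section $\CC$ is a target class and a $\CC$-decomposition of
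$P$ is given.

Let $M'\subseteq M$. An atom \emph{settles} a rule $r$ under $(M,M')$
if it lies in $H(r)\cap M'$, in $B^+(r)\setminus M'$, or in
$B^-(r)\cap M$. Thus $M'$ is a model of $P^M$ if and only if every
rule is settled by some atom.

We first show that answer sets restrict to a base component in only
few ways.

\begin{lemma}\label{lem:list}
For a base component $K$ we can compute, in time
$2^{|\partial K|}\|P\|^{O(1)}$, a list $L_K$ that contains
$M\cap\at(K)$ for every $M\in\AS(P)$.
\end{lemma}

\begin{proof}
Let $A=\at(K)$ and $M\in\AS(P)$. Form a program $Q$ as follows. Keep
the rules that no atom outside $A$ settles under $(M,M)$, erase the
atoms outside $A$, and drop the constraints. Since $A$ is tame,
$Q\in\CC$.

We claim that $M\cap A\in\AS(Q)$. Every rule we kept is settled by an
atom of $A$, so $M\cap A$ is a model of $Q^{M\cap A}$. Suppose that
$Y\subsetneq M\cap A$ is also a model, and put
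$M'=Y\cup(M\setminus A)$. We check that every rule $r$ of $P$ is
settled under $(M,M')$.
\begin{itemize}
\item If an atom outside $A$ settles $r$ under $(M,M)$, it still does.
\item Otherwise, if $r$ has a head atom in $A$, then $r$ yields a rule
of $Q$, and an atom of $A$ settles it by the choice of $Y$.
\item Otherwise a body atom settles $r$ under $(M,M)$, and it still
does because $M'\subseteq M$.
\end{itemize}
This contradicts the minimality of $M$ and proves the claim.

Only rules in $K\cup\partial K$ contribute to $Q$. Hence $Q$ is
determined by one bit per vertex of $\partial K$: for an atom, whether
it lies in $M$, and for a rule, whether we keep it. We let $L_K$ be
the union of $\AS(Q)$ over all $2^{|\partial K|}$ choices.
\end{proof}

\begin{definition}
A \emph{region} is a pair $(U,B)$ of vertex sets of $I_P$ with
$B\subseteq U$ and $\partial(U\setminus B)\subseteq B$. Let
$M\subseteq\at(U)$. A \emph{trace} of $M$ is a triple $(M'\cap B,R,e)$
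such that
\begin{enumerate}
\item $M'\subseteq M$, with $e=0$ if $M'=M$ and $e=1$ otherwise;
\item $R$ is a set of rules in $B$; and
\item every rule in $R$ or in $U\setminus B$ is settled under $(M,M')$
by an atom of $U$.
\end{enumerate}
The \emph{type} of $M$ consists of $M\cap B$ and the set of all traces
of $M$.
\end{definition}

A region has at most $2^{2^{O(|B|+1)}}$ types.

\begin{lemma}\label{lem:type}
Let $K$ be a base component. The type of a given set $M$ in the region
$(K\cup\partial K,\partial K)$ can be computed in time
$2^{O(|\partial K|)}\|P\|^{O(1)}$.
\end{lemma}

\begin{proof}
Let $A=\at(K)$. We test each triple $(Y,R,e)$ with
$Y\subseteq M\cap\partial K$. For $e=0$ the test is direct. For $e=1$
we look for a set $Y'\subseteq M\cap A$ such that $M'=Y\cup Y'$ has
the required properties. Ignore the rules that are settled by an atom
of $\partial K$ or by a negated atom of $A$; this does not depend on
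$Y'$. Each remaining rule $r$ in $K\cup R$ demands that
\[
  B^+(r)\cap A\subseteq Y' \quad\text{implies}\quad H(r)\cap Y'\neq\emptyset .
\]
By Observation~\ref{obs:tame} this is a Horn clause over $A$. The
condition $Y'\subseteq M$ consists of Horn clauses too. The triple is
a trace if and only if these clauses are satisfiable and their least
model $Y'$ has $Y\cup Y'\ne M$.
\end{proof}

\begin{theorem}\label{thm:eval}
Let $\CC$ be a target class. Given $P$ and a $\CC$-decomposition of
width $h$, all ASP problems can be solved in time
$2^{2^{O(h+1)}}\|P\|^{O(1)}$.
\end{theorem}

\begin{proof}
It suffices to count the answer sets that agree with a given partial
truth assignment. The decision problems reduce to this directly. For
\textsc{Enum} we branch on the atoms and enter only branches with a
positive count.

Root $T$, and attach each base component $K$ to a node whose bag
contains $\partial K$. For a node $t$, let $U_t$ be the union of the
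bags and the attached base components in the subtree at $t$. Let $B_t$
be the intersection of $\chi(t)$ with the parent's bag, and let it be
empty at the root. Then $(U_t,B_t)$ is a region.

Call a set $M$ in a region \emph{admissible} if it agrees with the
partial assignment and $M\cap\at(K)\in L_K$ for every base component
$K$ in the region. The \emph{table} of a region gives the number of
admissible sets of each type. Lemmas~\ref{lem:list} and~\ref{lem:type}
provide the tables of the regions $(K\cup\partial K,\partial K)$.

At a node $t$ we start with the region $(\chi(t),\chi(t))$, whose
table we compute by brute force. We then absorb the regions of the
children and of the attached base components one by one. Let
$(U,\chi(t))$ be the current region and $(U',B')$ the next one, so
$U\cap U'=B'\subseteq\chi(t)$. The admissible sets $M$ in
$(U\cup U',\chi(t))$ correspond to the pairs of admissible sets that
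agree on $B'$. The traces of $M$ are exactly the triples
\[
  (Y,\;R\cup R',\;\max\{e,e'\}),
\]
where $(Y,R,e)$ is a trace of $M\cap U$ and $(Y\cap B',R',e')$ is a
trace of $M\cap U'$. Indeed, a rule outside $\chi(t)$ has all its
atoms in its own region, and a rule in $\chi(t)$ that has an atom in
$U'\setminus B'$ lies in $B'$. So the type of $M$ is determined by the
two types, and we obtain the new table by multiplying and adding
entries.

Finally we pass from $(U_t,\chi(t))$ to $(U_t,B_t)$. We keep the
traces $(Y,R,e)$ in which $R$ contains all rules of
$\chi(t)\setminus B_t$, and we intersect $Y$, $R$, and $M\cap\chi(t)$
with $B_t$.

At the root, $M$ is an answer set if and only if
$(\emptyset,\emptyset,0)$ is its only trace. By Lemma~\ref{lem:list},
every answer set that agrees with the partial assignment is
admissible. Hence the root table contains the desired count.
\end{proof}

\section{Backdoor Detection}\label{sec:det}

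In this section $\CC$ is a detectable target class with function $g$.
The first lemma either makes a set of atoms tame or points to an atom
outside any given base component.

\begin{lemma}\label{lem:outside}
Given $P$, a set $A\subseteq\at(P)$, and a parameter $s$, an
fpt-algorithm computes a set $Z\subseteq A$ with $|Z|\le g(2s)+1$ and
correctly reports one of the following.
\begin{enumerate}
\item[(i)] $A\setminus Z$ is tame.
\item[(ii)] $Z\not\subseteq K$ for every vertex set $K$ of $I_P$ such
that $|\partial K|\le s$ and $\at(K)$ is tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $A$ arbitrarily. Run the detection algorithm with parameter $2s$
on $P|A'$ for the prefixes $A'$ of $A$. If it succeeds for $A'=A$, we
report~(i). Otherwise let $A'$ be the first prefix on which it
rejects. Let $Z$ consist of the last atom of $A'$ and the backdoor
found for the previous prefix. Then $A'\setminus Z$ is tame, and
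$P|A'$ has no $\CC^*$-backdoor of size at most $2s$. We report~(ii).

Suppose that $Z\subseteq K$ for a set $K$ as in~(ii). Then $A'\cap K$
and $A'\setminus K$ are both tame, so every rule has at most two head
atoms in $A'$. Let $Z'$ consist of the atoms in $A'\cap\partial K$ and
the head atoms in $A'$ of the rules in $\partial K$. We have
$|Z'|\le 2s$.

A rule with a head atom in $A'\setminus Z'$ does not lie in
$\partial K$. Its atoms in $A'\setminus Z'$ are therefore all inside
$K$ or all outside $K$. Apart from constraints, $P|(A'\setminus Z')$
is thus an atom-disjoint union of two programs in $\CC$. So $Z'$ is a
$\CC^*$-backdoor of $P|A'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sep}
Suppose that $P$ has a $\CC$-decomposition whose bags have size at
most $s$. Given a set $W$ of $b=3(s+1)$ vertices of $I_P$, an
fpt-algorithm computes a separation $(V_1,V_2)$ of order at most $s$
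with $|W\setminus V_1|\le 2b/3$, such that one of the following holds.
\begin{enumerate}
\item[(a)] $|W\setminus V_2|\le 2b/3$.
\item[(b)] $\at(V_1\setminus V_2)\setminus Z$ is tame for a set
$Z\subseteq V_1\setminus V_2$ of at most $g(2s)+1$ atoms, which is
also computed.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix such a decomposition for the analysis, and attach its base
components to nodes as before.

Assume first that no base component contains more than $b/2$ vertices
of $W$. Assign each vertex of $W$ to a node whose bag contains it or
to which its base component is attached. Take a node $t$ such that
every component of $T-t$ receives at most $b/2$ vertices. A component
of $I_P-\chi(t)$ is either a base component attached to $t$ or
belongs to a single component of $T-t$. So it contains at most $b/2$
vertices of $W$. We can split these components into two groups with at
most $2b/3$ vertices of $W$ each, which gives a separation as in~(a).
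The algorithm finds such a separation by computing a minimum vertex
cut between $W_1$ and $W_2$ for all $W_1,W_2\subseteq W$ of size at
least $b/3$.

Now assume that a base component $K$ contains more than $b/2$ vertices
of $W$. We try every $W_1\subseteq W$ of size at least $b/3$ and run
the following search, starting with $Y=\emptyset$. Among the
separations $(V_1,V_2)$ of minimum order with $W_1\subseteq V_1$ and
$Y\subseteq V_2$, compute by maximum flow one with $V_2$ maximal.
Abandon the branch if its order exceeds $s$. Otherwise apply
Lemma~\ref{lem:outside} to $\at(V_1\setminus V_2)$. In case~(i) we
have outcome~(b). In case~(ii) we branch over $y\in Z$ and add $y$ to
$Y$.

Each such step increases the minimum order. Otherwise some separation
$(V_1',V_2')$ of the same order would have $W_1\subseteq V'_1$ and
$Y\cup\{y\}\subseteq V_2'$. By submodularity,
$(V_1\cap V_1',V_2\cup V_2')$ would have minimum order too. As
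$y\notin V_2$, this contradicts the maximality of $V_2$. The search
therefore has depth at most $s+1$.

For $W_1=W\cap K$, some branch always chooses $y\notin K$. On this
branch $(K\cup\partial K,V(I_P)\setminus K)$ shows that the minimum
order stays at most $s$. The branch is never abandoned, so it ends
with outcome~(b).
\end{proof}

\begin{theorem}\label{thm:det}
Given $P$ and $k$, an fpt-algorithm computes a $\CC$-decomposition of
width at most $4k+8+g(2k+2)$ or correctly reports that
$\btw_\CC(P)>k$.
\end{theorem}

\begin{proof}
Put $s=k+1$ and $b=3(s+1)$. We recurse on connected vertex sets $U$
with $|\partial U|\le b$, starting with the components of $I_P$ below
an empty root bag. Let $W=\partial U$ and pick $v\in U$.

If $|W|<b$, we create the bag $B=W\cup\{v\}$ and recurse on the
components of $I_P[U\setminus B]$.

If $|W|=b$, we run the algorithm of Lemma~\ref{lem:sep}. If it fails,
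we reject, which is correct by Observation~\ref{obs:tame}. Otherwise
we create the bag
\[
  B=W\cup\{v\}\cup\bigl(((V_1\cap V_2)\cup Z)\cap U\bigr),
\]
with $Z=\emptyset$ in outcome~(a). Every component $U'$ of
$I_P[U\setminus B]$ has $\partial U'\subseteq B$ and lies in
$V_2\setminus V_1$ or in $V_1\setminus V_2$. In the first case
\[
  \partial U'\subseteq (W\setminus V_1)\cup(V_1\cap V_2)\cup\{v\},
\]
so $|\partial U'|\le 2b/3+s+1=b$, and we recurse on $U'$. In the
second case we do the same under outcome~(a). Under outcome~(b) the
set $\at(U')$ is tame, and we make $U'$ a base component.

The bag of each recursive call becomes a child of $B$. This yields a
$\CC$-decomposition whose bags have size at most $4s+g(2s)+5$. Every
call places a new vertex $v$, so there are at most $|V(I_P)|$ calls.
\end{proof}

\begin{theorem}\label{thm:fpt}
Let $\CC$ be a target class.
\begin{enumerate}
\item If $\CC$ is detectable, then all ASP problems are
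fixed-parameter tractable for the parameter $\btw_\CC(P)$.
\item If a $\CC^*$-backdoor $S$ is part of the input, then all ASP
problems are fixed-parameter tractable for the parameter
$\tw(I_P,S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first statement, apply Theorem~\ref{thm:det} with
$k=0,1,\dots$ until it succeeds, and then apply
Theorem~\ref{thm:eval}.

For the second, read ``tame'' as ``disjoint from $S$'' throughout this
section. Lemma~\ref{lem:outside} is then immediate: report~(i) with
$Z=\emptyset$ if $A\cap S=\emptyset$, and otherwise report~(ii) with
one atom of $A\cap S$. The rest of the section uses detectability only
through that lemma, and it produces a decomposition of $(I_P,S)$.
\end{proof}

By Lemma~\ref{lem:detectable}, the first statement applies to
\cl{Horn}, \cl{no-DC}, \cl{Strat}, and \cl{no-DEC}. For the first
three of these the running time is $2^{2^{O(k+1)}}\|P\|^{O(1)}$, where
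$k=\btw_\CC(P)$. The second statement also applies to \cl{no-DBEC}.

\section{Backdoors on the Outer Face}\label{sec:hard}

We call $(P,S)$ an \emph{outer pair} if $I_P$ has a plane drawing with
all atoms of $S$ on the outer face. We show that outer pairs are hard.

\subsection{Target Class Horn}

A \emph{column} is a sequence $(x_1,\dots,x_m)$ of distinct atoms. It
has \emph{value} $v\in\{0,\dots,m\}$ if exactly the atoms
$x_1,\dots,x_v$ are true. We write $[a=b\wedge c]$ for the three Horn
rules
\[
  a\leftarrow b,c;\qquad b\leftarrow a;\qquad c\leftarrow a .
\]
For $2\le r\le m$, the \emph{prefix reversal} $\rho_r$ maps $v$ to
$r-1-v$ if $v<r$ and fixes $v$ otherwise. The following gadget
computes it; see Figure~\ref{fig:mirror}.

\begin{definition}
The \emph{$r$-mirror} on a column $(x_1,\dots,x_m)$ has atoms
$p_0,\dots,p_r$ and $c_{i,j}$ for $0\le i\le j<r$. Here
$c_{0,j}=x_{j+1}$, and all other atoms are new. Its rules are the fact
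$p_0$ and
\begin{align*}
  &[c_{i,j}=c_{i,j-1}\wedge c_{i+1,j}] && (0\le i<j<r),\\
  &[p_{j+1}=p_j\wedge c_{j,j}],\qquad p_j\vee c_{j,j} && (0\le j<r).
\end{align*}
Its \emph{output column} $(y_1,\dots,y_m)$ is given by
$y_h=c_{r-h,r-1}$ for $h\le r$ and $y_h=x_h$ for $h>r$. Note that
$y_m=x_m$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[atom/.style={circle,draw,fill=white,inner sep=0pt,
  minimum size=7.5mm,font=\footnotesize},y=1.15cm]
\foreach \x/\y in {0/0,1.8/0,3.6/0,0.9/-1,2.7/-1,1.8/-2}
  \fill[black!15] (\x,\y) -- ++(-0.9,1) -- ++(1.8,0) -- cycle;
\node[atom,very thick] at (-0.9,1) {$p_0$};
\node[atom,very thick] at (0.9,1) {$p_1$};
\node[atom,very thick] at (2.7,1) {$p_2$};
\node[atom,very thick] at (4.5,1) {$p_3$};
\node[atom,label=left:{$x_1$}] at (0,0) {$c_{0,0}$};
\node[atom] at (1.8,0) {$c_{1,1}$};
\node[atom,label=right:{$y_1$}] at (3.6,0) {$c_{2,2}$};
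\node[atom,label=left:{$x_2$}] at (0.9,-1) {$c_{0,1}$};
\node[atom,label=right:{$y_2$}] at (2.7,-1) {$c_{1,2}$};
\node[atom,label=left:{$x_3$},label=right:{$y_3$}] at (1.8,-2) {$c_{0,2}$};
\end{tikzpicture}
\caption{The $3$-mirror. Each shaded triangle holds the rules on its
three corners. The bold atoms go into the backdoor.}
\label{fig:mirror}
\end{figure}

\begin{lemma}\label{lem:mirror}
An assignment that gives the input column the value $v$ extends in
exactly one way to a model of the $r$-mirror. In this model the output
column has value $\rho_r(v)$. If $v=m$, all atoms of the mirror are
true.
\end{lemma}

\begin{proof}
The Horn rules say precisely that $c_{i,j}$ is the conjunction of
$c_{i,i},\dots,c_{j,j}$, and that $p_j$ is the conjunction of
$c_{0,0},\dots,c_{j-1,j-1}$. Given this, the disjunctions say
precisely that at most one of the atoms $c_{j,j}$ is false.

If none is false, all atoms of the mirror are true. This is the only
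model in which $x_r$ is true, and it covers the case $v\ge r$. If
$c_{v,v}$ is false, then $c_{i,j}$ is false exactly when
$i\le v\le j$. For $h\le r$, the atom $x_h=c_{0,h-1}$ is then true if
and only if $h\le v$, and $y_h=c_{r-h,r-1}$ is true if and only if
$h\le r-1-v$. This covers each value $v<r$ exactly once.
\end{proof}

\begin{theorem}\label{thm:planar}
\textsc{Consistency} is NP-hard for outer pairs $(P,S)$ such that
$P-S$ is Horn.
\end{theorem}

\begin{proof}
We reduce from 3SAT. Let $F$ have the clauses
$\ell_{3i}\vee\ell_{3i+1}\vee\ell_{3i+2}$ for $0\le i<q$, and put
$m=3q$. With new variables $u_i,u_i'$ define
\[
  \gamma_{3i}=u_i,\qquad \gamma_{3i+1}=\neg u_i\vee u'_i,\qquad
  \gamma_{3i+2}=\neg u'_i .
\]
The formula $F'=\bigwedge_{j<m}(\gamma_j\vee\ell_j)$ is satisfiable if
and only if $F$ is. Choose a permutation $\pi$ of $\{0,\dots,m-1\}$
that sends the indices of the occurrences of each variable of $F$ to
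an interval, and put $\pi(m)=m$. We can write $\pi$ as a product of at
most $2m$ prefix reversals, since two reversals suffice to put the
largest misplaced element in its place (cf.~\cite{GP79}).

The program $P$ has four parts.
\begin{enumerate}
\item \emph{Choices.} For each variable $w$ of $F'$ there is a rule
$w\vee\bar w$ with a new atom $\bar w$. For each $i<q$ there are rules
$o_i\leftarrow\neg u_i$ and $o_i\leftarrow u'_i$. We put $d_{3i}=u_i$,
$d_{3i+1}=o_i$, and $d_{3i+2}=\neg u_i'$, so that the literal $d_j$
expresses $\gamma_j$.
\item \emph{Network.} There is a column $(x_1,\dots,x_m)$ with rules
$x_j\leftarrow x_{j+1}$ for $1\le j<m$. It is followed by one mirror
for each prefix reversal, built on the output column of its
predecessor. Let $(y_1,\dots,y_m)$ be the last column, and let
$z=x_m=y_m$.
\item \emph{Tests.} For $0\le j<m$ there are rules
\[
  x_{j+1}\leftarrow x_j,\,d_j \qquad\text{and}\qquad
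  y_{\pi(j)+1}\leftarrow y_{\pi(j)},\,\ell_j ,
\]
where $x_0$ and $y_0$ are omitted from the bodies.
\item The constraint $\leftarrow\neg z$.
\end{enumerate}
Let $S$ consist of $z$, the variables of $F'$, and the atoms $p_j$ of
all mirrors. Then $P-S$ is Horn.

\medskip\emph{Claim: $P$ has an answer set if and only if $F'$ is
satisfiable.}

In every model of the network the first column has some value $v$. By
Lemma~\ref{lem:mirror}, the network has exactly one model $N_v$ for
each $v\in\{0,\dots,m\}$, and in it the last column has value
$\pi(v)$. The model $N_m$ consists of all network atoms, and it is the
only one that contains $z$.

For an assignment $\alpha$ to the variables of $F'$, let $E_\alpha$
contain $w$ if $\alpha(w)=1$, $\bar w$ if $\alpha(w)=0$, and $o_i$ if
$\alpha$ satisfies $\gamma_{3i+1}$. Put $M_\alpha=E_\alpha\cup N_m$.
Each $M_\alpha$ is a model of $P$. Conversely, an answer set contains
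$z$ and all its atoms are supported, so it equals some $M_\alpha$.

A model $M'\subsetneq M_\alpha$ of $P^{M_\alpha}$ must contain
$E_\alpha$. Hence $M'=E_\alpha\cup N_v$ for some $v<m$. The constraint
is absent from the reduct, so such a set can violate only tests. The
only tests that it can violate are the two with $j=v$. It satisfies
both exactly when $\alpha$ falsifies $\gamma_v$ and $\ell_v$.
Therefore $M_\alpha$ is an answer set if and only if $\alpha$
satisfies every clause $\gamma_v\vee\ell_v$. The claim follows.

\medskip\emph{Claim: $(P,S)$ is an outer pair.}

We draw the pieces of $I_P$ in discs and glue the discs from left to
right.

The first disc has $x_1,\dots,x_m$ on its right boundary from top to
bottom. To their left we place the rules $x_j\leftarrow x_{j+1}$, and
further left the tests containing the literals $d_j$, in the same
order. The atoms $u_i,u_i'$ lie on the left boundary, with $o_i$ and
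its two rules between them. Each $d_j$ is then level with its test,
and no edges cross.

For a mirror, put $c_{i,j}$ at the point $(i+j,\,i-j)$ and $p_j$ at
$(2j-1,\,1)$. Each group $[a=b\wedge c]$ occupies its own downward
triangle of this lattice, and these triangles meet only in corners.
Within a triangle, the rule on three atoms goes in the middle. The two
other Horn rules go along the sides $ab$ and $ac$, and the
disjunction, if there is one, goes along the side $bc$. The mirror
thus fills a disc with the first $r$ input atoms on the left, the
atoms $p_j$ on top, and the first $r$ output atoms on the right. We
glue it to the current disc along these input atoms. All atoms of $S$
drawn so far remain on the boundary, and the output column appears
there in order.

The last disc has $y_1,\dots,y_m$ on its left boundary, followed by
the tests containing the literals $\ell_j$. The tests that share a
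variable of $F$ are consecutive by the choice of $\pi$, so we can put
that variable on the right boundary and join it to them without
crossings. The atom $z$ is the bottom end of every column and stays on
the boundary. The facts, the constraint, and the rules $w\vee\bar w$
are pendant and can be added anywhere next to their atoms. This proves
the claim and the theorem.
\end{proof}

\subsection{Target Classes Based on Acyclicity}

If the target class allows acyclic negation, a standard argument
suffices, and disjunction is not needed.

\begin{proposition}\label{pro:acyc}
\textsc{Consistency} is NP-hard for outer pairs $(P,S)$ such that $P$
is normal and $P-S\in\cl{no-DC}^*$.
\end{proposition}

\begin{proof}
Every Boolean circuit can be turned in polynomial time into an
equivalent planar circuit of NAND gates with its inputs on the outer
face, by replacing crossings with crossover
gadgets~\cite{Gol77,McC81}. For each wire from $a$ to a gate $b$, take
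the rule $b\leftarrow\neg a$. For each input $w$, take
$w\leftarrow\neg\bar w$ and $\bar w\leftarrow\neg w$. Add the
constraint $\leftarrow\neg z$ for the output $z$.

The answer sets correspond to the satisfying inputs. The incidence
graph is a subdivision of the circuit with a four-cycle attached at
each input and a pendant vertex at $z$. We let $S$ be the set of
inputs.
\end{proof}

\section{Theoretical Comparison of ASP-Parameters}\label{sec:comp}

\subsection{Parameters from the Literature}

A parameter $p$ \emph{dominates} $p'$ if $p$ is bounded by a function
of $p'$, and it does so \emph{strictly} if the converse fails. Let
$\db_\CC(P)$ be the size of a smallest $\CC^*$-backdoor.

\begin{proposition}
For each of the five classes $\CC$ of Section~2.3, $\btw_\CC$ strictly
dominates both $\db_\CC$ and $\inctw$.
\end{proposition}

\begin{proof}
Putting a backdoor into a single bag gives $\btw_\CC\le\db_\CC$.
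Taking $S=\at(P)$ and $X=V(I_P)$ gives $\btw_\CC\le\inctw$.
Example~\ref{ex:one} shows strictness.
\end{proof}

By the comparison in~\cite{FS15}, $\btw_{\cl{Strat}}$ thus also
dominates the number of negated atoms, the number of non-Horn rules,
the level of stratifiability, weak feedback width, and the tree
clustering and cycle cutset parameters.

\begin{remark}
Suppose that deleting $k$ atoms from $P$ leaves components each of
which lies in $\CC^*$ or has incidence treewidth at most $c$. Then
$\btw_\CC(P)\le k+c$: decompose the components of the second kind, and
add the $k$ atoms to every bag. So Theorem~\ref{thm:fpt} covers
deletion backdoors into programs with components of bounded size.
\end{remark}

\subsection{The Dichotomy}

For a class $\GG$ of marked graphs we restrict the ASP problems as
follows.

\begin{quote}
\textsc{Consistency}$(\CC,\GG)$\\[2pt]
\begin{tabular}{@{}ll}
\emph{Given:} & A program $P$ and a $\CC^*$-backdoor $S$ of $P$ with $(I_P,S)\in\GG$.\\
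\emph{Task:} & Decide whether $P$ has an answer set.
\end{tabular}
\end{quote}

The other problems are restricted in the same way. We need the
following form of the grid theorem.

\begin{proposition}[Hodor, La, Micek, and Rambaud~\cite{HLMR24}]\label{pro:grid}
Let $G'$ be a plane graph and $S'$ the set of vertices on its outer
face. There is a constant $c$ such that $(G',S')$ is a minor of every
marked graph $(G,S)$ with $\tw(G,S)>c$.
\end{proposition}

\begin{theorem}[Dichotomy]\label{thm:dich}
Let $\CC$ be a target class that includes \cl{Horn} or \cl{no-DC}, and
let $\GG$ be a minor-closed class of marked graphs.
\begin{enumerate}
\item If $\tw(G,S)$ is bounded on $\GG$, then all ASP problems
restricted to $(\CC,\GG)$ can be solved in polynomial time. If $\CC$
is detectable, $S$ need not be given.
\item Otherwise, the restrictions of \textsc{Consistency} and
\textsc{Brave Reasoning} are NP-hard, and that of \textsc{Skeptical
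Reasoning} is co-NP-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{thm:fpt}.

Suppose that $\tw(G,S)$ is unbounded on $\GG$. By
Proposition~\ref{pro:grid}, $\GG$ contains every plane graph with its
outer vertices marked. Removing marks is a minor operation, so $\GG$
contains $(I_P,S)$ for every outer pair $(P,S)$. Hence
\textsc{Consistency} is NP-hard, by Theorem~\ref{thm:planar} if
$\cl{Horn}\subseteq\CC$ and by Proposition~\ref{pro:acyc} if
$\cl{no-DC}\subseteq\CC$.

In both reductions every answer set contains $z$, which gives the
hardness of \textsc{Brave Reasoning}. For \textsc{Skeptical
Reasoning}, add the constraint $\leftarrow a$ with a new atom $a$. The
pair remains an outer pair, and $a$ lies in all answer sets if and
only if there are none.
\end{proof}

The theorem applies to all five classes of Section~2.3. If
$\cl{no-DC}\subseteq\CC$, it remains true for normal programs. It
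shows that Theorem~\ref{thm:fpt} cannot be extended to a more general
minor-monotone parameter.

\begin{corollary}
Let $\CC$ be as in Theorem~\ref{thm:dich}, and let $p$ be an integer
parameter of marked graphs that does not increase under taking minors.
Suppose that, for every constant $c$, \textsc{Consistency} can be
solved in polynomial time for programs $P$ given with a
$\CC^*$-backdoor $S$ such that $p(I_P,S)\le c$. Then $\tw(G,S)$
dominates $p(G,S)$, unless $\mathrm{P}=\mathrm{NP}$.
\end{corollary}

\begin{proof}
For each $c$, apply Theorem~\ref{thm:dich} to the minor-closed class
of marked graphs with $p\le c$.
\end{proof}

\section{Summary and Future Work}\label{sec:summary}

Backdoor treewidth joins the two families of tractable ASP-parameters.
It yields fixed-parameter tractability for disjunctive programs, and
on minor-closed classes of marked incidence graphs it is the exact
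limit of tractability.

Three cases remain open. First, Theorem~\ref{thm:planar} uses
disjunction, and we do not know where the limit lies for \emph{normal}
programs with Horn backdoors. Second, for \cl{no-DBEC} our algorithm
needs the backdoor as an input. Detecting such backdoors is co-NP-hard
already for size zero~\cite{FS15}, but it may be possible to compute
the answer sets without detecting one. Third, the dichotomy does not
cover target classes that include neither \cl{Horn} nor \cl{no-DC},
such as the classes of~\cite{FS15} that forbid all undirected cycles
or all undirected even cycles.

\begin{thebibliography}{99}\small

\bibitem{ABW88} K.~R. Apt, H.~A. Blair, and A.~Walker. Towards a
theory of declarative knowledge. In \emph{Foundations of Deductive
Databases and Logic Programming}, pages 89--148, 1988.

\bibitem{BMSS26} O.~Bilyk, A.~Munduzbaev, R.~Sharma, and M.~Siam.
Strong backdoor to forests is FPT: Tight linear-time FPT for
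essentially general SAT. arXiv:2611.12321, 2026.

\bibitem{DG84} W.~F. Dowling and J.~H. Gallier. Linear-time algorithms
for testing the satisfiability of propositional Horn formulae.
\emph{J. Logic Programming}, 1(3):267--284, 1984.

\bibitem{DGGSW26} J.~Dreier, R.~Ganian, M.~Gr\"undel, R.~Sharma, and
S.~Wietheger. Solving SAT via treewidth backdoors in linear time:
Beyond sparsity. arXiv:2610.18540, 2026.

\bibitem{DOS24} J.~Dreier, S.~Ordyniak, and S.~Szeider. SAT backdoors:
Depth beats size. \emph{J. Comput. Syst. Sci.}, 142, 2024.

\bibitem{EGHK21} E.~Eiben, R.~Ganian, T.~Hamm, and O.~Kwon. Measuring
what matters: A hybrid approach to dynamic programming with treewidth.
\emph{J. Comput. Syst. Sci.}, 121:57--75, 2021.

\bibitem{EG95} T.~Eiter and G.~Gottlob. On the computational cost of
disjunctive logic programming: Propositional case. \emph{Ann. Math.
Artif. Intell.}, 15(3--4):289--323, 1995.

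\bibitem{FS15} J.~K. Fichte and S.~Szeider. Backdoors to tractable
answer set programming. \emph{Artificial Intelligence}, 220:64--103,
2015. arXiv:1104.2788.

\bibitem{GRS17a} R.~Ganian, M.~S. Ramanujan, and S.~Szeider. Combining
treewidth and backdoors for CSP. In \emph{STACS}, 2017.

\bibitem{GRS17b} R.~Ganian, M.~S. Ramanujan, and S.~Szeider. Backdoor
treewidth for SAT. In \emph{SAT}, 2017.

\bibitem{GP79} W.~H. Gates and C.~H. Papadimitriou. Bounds for sorting
by prefix reversal. \emph{Discrete Math.}, 27(1):47--57, 1979.

\bibitem{GL91} M.~Gelfond and V.~Lifschitz. Classical negation in
logic programs and disjunctive databases. \emph{New Generation
Comput.}, 9(3/4):365--386, 1991.

\bibitem{Gol77} L.~M. Goldschlager. The monotone and planar circuit
value problems are log space complete for P. \emph{SIGACT News},
9(2):25--29, 1977.

\bibitem{GKKW24} M.~Gorsky, K.~Kawarabayashi, S.~Kreutzer, and
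S.~Wiederrecht. Packing even directed circuits quarter-integrally. In
\emph{STOC}, 2024. arXiv:2311.16816.

\bibitem{Gro07} M.~Grohe. The complexity of homomorphism and
constraint satisfaction problems seen from the other side. \emph{J.
ACM}, 54(1), 2007.

\bibitem{HLMR24} J.~Hodor, H.~La, P.~Micek, and C.~Rambaud. Quickly
excluding an apex-forest. arXiv:2404.17306, 2024.

\bibitem{JPW09} M.~Jakl, R.~Pichler, and S.~Woltran. Answer-set
programming with bounded treewidth. In \emph{IJCAI}, pages 816--822,
2009.

\bibitem{JKW23} B.~M.~P. Jansen, J.~J.~H. de Kroon, and
M.~W{\l}odarczyk. 5-approximation for $\mathcal H$-treewidth
essentially as fast as $\mathcal H$-deletion parameterized by solution
size. In \emph{ESA}, 2023.

\bibitem{LZ04} F.~Lin and X.~Zhao. On odd and even cycles in normal
logic programs. In \emph{AAAI}, pages 80--85, 2004.

\bibitem{MSW17} D.~Marx, P.~Seymour, and P.~Wollan. Rooted grid
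minors. \emph{J. Combin. Theory Ser. B}, 122:428--437, 2017.

\bibitem{McC81} W.~F. McColl. Planar crossovers. \emph{IEEE Trans.
Computers}, 30(3):223--225, 1981.

\bibitem{PTW25} E.~Protopapas, D.~M. Thilikos, and S.~Wiederrecht.
Colorful minors. arXiv:2507.10467, 2025.

\bibitem{Zhao02} J.~Zhao. \emph{A Study of Answer Set Programming}.
MPhil thesis, The Hong Kong University of Science and Technology,
2002.

\end{thebibliography}

\end{document}
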